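# A short proof of the invariance principle for heavy-tailed sums with clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basrak, Planinić and Soulier showed that the partial sums of a regularly varying stationary sequence converge, in Whitt's space $E$, to a stable Lévy process decorated with intervals. We give a short, self-contained proof that treats all $\alpha\in(0,2)$ together. It rests on two observations. The graph of a truncated sum is a polygon that depends continuously on the ordered list of its steps. And the negligibility of small steps passes to the limit, where it constructs the Lévy process and its decorations at once. The proof also removes both moment assumptions on the clusters.

## 1. The theorem

We write $\Rightarrow$ for convergence in distribution and $\|\cdot\|$ for supremum norms.

**The walk.** Let $(X_l)_{l\in\mathbb Z}$ be a real stationary sequence, regularly varying with index $\alpha\in(0,2)$. Choose $a_n$ so that $\xi_l=X_l/a_n$ satisfies
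$$
nP(\xi_1>y)\to p\,y^{-\alpha}=\mu(y,\infty),\qquad nP(\xi_1<-y)\to(1-p)\,y^{-\alpha}=\mu(-\infty,-y)
$$
for all $y>0$. This defines a measure $\mu$ on $\mathbb R\setminus\{0\}$. For $t\in[0,1]$ put
$$
V_n(t)=\sum_{1\le l\le nt}\xi_l-\mathbf 1\{\alpha\ge1\}\,\lfloor nt\rfloor\,\mathbb E\big[\xi_1\mathbf 1\{|\xi_1|\le1\}\big].
$$

**The hypotheses.** Let $\tilde l_0$ be the space of real sequences $x=(x_j)_{j\in\mathbb Z}$ that tend to $0$ at both ends, modulo shifts. The distance between two classes is the infimum of $\|x-y\|$ over their representatives. Finite sequences are padded with zeros.

We consider point measures on $[0,1]\times(\tilde l_0\setminus\{0\})$ that are finite on each set $\{\|x\|>u\}$, $u>0$. They carry the $w^\#$ topology. Thus $\gamma_n\to\gamma$ means that $\gamma_n(A)\to\gamma(A)$ whenever $A$ is a Borel subset of one of these sets and $\gamma(\partial A)=0$ [4, Proposition A2.6.II].

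Let $r_n\to\infty$ be integers with $k_n=\lfloor n/r_n\rfloor\to\infty$. The first hypothesis is
$$
N_n:=\sum_{i=1}^{k_n}\delta_{\left(i/k_n,\ (\xi_{(i-1)r_n+1},\dots,\xi_{ir_n})\right)}\ \Rightarrow\ N:=\sum_{i\ge1}\delta_{(T_i,\,P_iQ_i)}. \tag{PP}
$$
Zero blocks are omitted. The points $(T_i,P_i)$ form a Poisson process on $[0,1]\times(0,\infty)$ with intensity $dt\,\theta\alpha y^{-\alpha-1}dy$, where $\theta>0$. Independently of it, the $Q_i$ are i.i.d. in $\tilde l_0$ with $\|Q_i\|=1$. We take the representative $(Q_{ij})_j$ whose first coordinate of modulus $1$ has index $0$, and put $Z_{ij}=P_iQ_{ij}$.

The second hypothesis is needed only for $\alpha\ge1$. For every $\eta>0$,
$$
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}P\Big(\max_{k\le n}\Big|\sum_{l=1}^k\big(\xi_l\mathbf 1\{|\xi_l|\le\varepsilon\}-\mathbb E[\xi_l\mathbf 1\{|\xi_l|\le\varepsilon\}]\big)\Big|>\eta\Big)=0. \tag{SJ}
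$$

**The space $E$** [10, §15.4]. An element of $E$ is a triple $(x,J,\{I(t)\}_{t\in J})$ such that:

- $x$ is càdlàg on $[0,1]$, and $J$ is a countable set containing its discontinuities;
- $I(t)$ is a compact interval containing $x(t-)$ and $x(t)$;
- for each $\eta>0$, only finitely many $I(t)$ are longer than $\eta$.

Its graph is the compact subset of $\mathbb R^2$ whose section at $t$ is $I(t)$ for $t\in J$, and $\{x(t)\}$ otherwise. The $M_2$ topology is given by the Hausdorff distance $d_H$ between graphs. A càdlàg function is embedded in $E$ by filling each jump with a segment. We set $x(0-)=x(0)$.

For $0<\varepsilon<1$ define $c_\varepsilon=\mathbf 1\{\alpha\ge1\}\int_{\varepsilon<|x|\le1}x\,\mu(dx)$ and
$$
V^\varepsilon(t)=\sum_{T_i\le t}\sum_jZ_{ij}\mathbf 1\{|Z_{ij}|>\varepsilon\}-c_\varepsilon t,\qquad
Y^\varepsilon_{ik}=\sum_{j\le k}Z_{ij}\mathbf 1\{|Z_{ij}|>\varepsilon\}.
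$$
Almost surely, these sums have finitely many nonzero terms.

**Theorem.** *Assume* (PP), *and assume* (SJ) *if $\alpha\ge1$.*

**(a)** *As $\varepsilon\downarrow0$, $V^\varepsilon(t)$ and $Y^\varepsilon_{ik}$ converge to limits $V(t)$ and $Y_{ik}$, uniformly in $t$, $i$ and $k$. The convergence holds in probability, and almost surely along a deterministic sequence. The process $V$ is an $\alpha$-stable Lévy process.*

**(b)** *In $E$ with the $M_2$ topology,*
$$
V_n\Rightarrow V'=\big(V,\{T_i\},\{I(T_i)\}\big),\qquad I(T_i)=V(T_i-)+\Big[\inf_{k\in\mathbb Z}Y_{ik},\ \sup_{k\in\mathbb Z}Y_{ik}\Big].
$$

**(c)** *If $W:=\sum_j|Q_{1j}|<\infty$ almost surely, then $Y_{ik}=P_i\sum_{j\le k}Q_{ij}$. This is always the case for $\alpha\le1$. For $\alpha<1$, almost surely $\sum_{i,j}|Z_{ij}|<\infty$ and $V(t)=\sum_{T_i\le t}\sum_jZ_{ij}$.*

As in [1], stable laws are allowed to be degenerate.

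## 2. Previous work and what is new

The method of truncation and point processes is classical for independent summands; see Resnick [9, Chapter 7]. Davis and Hsing [5] used it to obtain stable limit laws when extremes cluster. Basrak, Krizmanić and Segers [2] proved functional convergence in the $M_1$ topology for clusters of constant sign.

The main result of Basrak, Planinić and Soulier [1, Theorem 4.5] allows arbitrary signs. It assumes (PP), assumes (SJ) if $\alpha\ge1$, and also assumes
$$
\mathbb E\,W^\alpha<\infty\quad\text{if }\alpha>1,\qquad
\mathbb E\sum_j|Q_{1j}|\log\frac{W}{|Q_{1j}|}<\infty\quad\text{if }\alpha=1. \tag{M}
$$
Under these assumptions part (c) applies, so the theorem above contains all of [1, Theorem 4.5].

Later work has moved to richer path spaces. Freitas, Freitas and Todd [7] prove a vector-valued version that retains the conditions (M). Freitas, Freitas, Melbourne and Todd [8] start instead from an assumed limit theorem for an induced process. We know of no earlier simplification of the proof in [1].

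**What is new** is the proof below and the removal of (M). We keep the classical truncation scheme and replace the following parts of [1], numbered as in the arXiv version.

| In [1] | Here |
|---|---|
| Continuity of a summation map into $E$ by Whitt's local-maximum criterion, comparison with a decorated walk of blocks, and continuity of addition in $E$ (Lemma 6.3) | Ordered lists converge, and a polygon is continuous in its vertices |
| Construction of $V$ for $\alpha\ge1$ (Lemma 6.4), using a second truncation, a centring identity from [5], the conditions (M), variance estimates and maximal inequalities | The portmanteau inequality (4) |
| Stability of $V$ for $\alpha\ge1$, imported from the limit theorem of [5] | Poisson scaling |
| Separate constructions and convergence proofs for $\alpha<1$ and $\alpha\ge1$ | One argument |

The principle that uniformly good approximations force their limit *laws* to converge is known. See [6], and compare the proof of [5, Theorem 3.1] at a single time. We apply it to the difference of two truncations, in a norm that also sees partial sums inside clusters. This gives pathwise convergence and identifies the limit. The matching of atoms in Lemma 2 is also standard [9, Lemma 7.1], and we include its proof.

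No result of [1] or [5] is used. Besides basic facts on weak convergence and Poisson processes, we need only Karamata's theorem [3, §1.5], in the following form. For $\alpha<1$,
$$
n\,\mathbb E\big[|\xi_1|\mathbf 1\{|\xi_1|\le\varepsilon\}\big]\to\frac{\alpha}{1-\alpha}\,\varepsilon^{1-\alpha}. \tag{K}
$$

## 3. Proof

### 3.1. Truncated sums are polygons

Order $[0,1]\times\mathbb Z$ lexicographically. The second coordinate will record position inside a cluster. For a bounded real function $F$ on this set, put
$$
\Gamma(F)=\big\{(t,z):\ \inf_kF(t,k)\le z\le\sup_kF(t,k)\big\}.
$$
Comparing the sections at each $t$ gives
$$
d_H\big(\Gamma(F),\Gamma(G)\big)\le\|F-G\|. \tag{1}
$$
We regard a càdlàg function $x$ as the function equal to $x(t-)$ for $k<0$ and to $x(t)$ for $k\ge0$. This identification is a linear isometry, and $\Gamma(x)$ is the graph of $x$ in $E$.

A *list* is a finite, possibly empty, sequence $L=((t_1,x_1),\dots,(t_m,x_m))$ in $[0,1]\times\mathbb R$ with $t_1\le\dots\le t_m$. Ties are allowed. Lists converge if their lengths are eventually equal to that of the limit and their entries converge. This makes the space of lists separable and metrizable.

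A *staircase* with data $(L,c)$, where $c\in\mathbb R$, is a function
$$
F(t,k)=\sum_{l:\,(t_l,j_l)\le(t,k)}x_l-ct,
$$
where the $j_l$ are integers with $(t_1,j_1)<\dots<(t_m,j_m)$.

**Lemma 1.** *For a staircase $F$, both $\Gamma(F)$ and $\|F\|$ depend only on $(L,c)$, and they do so continuously.*

*Proof.* Put $t_0=0$, $t_{m+1}=1$, $s_0=0$ and $s_l=x_1+\dots+x_l$. Then $\Gamma(F)$ is the polygonal line through the successive vertices
$$
(t_l,\ s_l-ct_l),\quad(t_{l+1},\ s_l-ct_{l+1}),\qquad l=0,\dots,m.
$$
Indeed, suppose that $a$ entries of $L$ have time $<t$ and $b$ entries have time $\le t$. Then the section of either set at $t$ is the convex hull of $s_a-ct,\dots,s_b-ct$.

For fixed $m$, the vertices are continuous in $(L,c)$. Moving every vertex by at most $\eta$ moves the polygon by at most $\eta$ in $d_H$. Finally, $\|F\|$ is the largest absolute height of a vertex. ∎

### 3.2. The ordered lists of large steps converge

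Fix $0<\delta<\varepsilon\le\infty$. Let $L_n^{\delta,\varepsilon}$ list the pairs $(l/n,\xi_l)$ with $1\le l\le n$ and $\delta<|\xi_l|\le\varepsilon$, in the order of $l$. Let $L^{\delta,\varepsilon}$ list the pairs $(T_i,Z_{ij})$ with $\delta<|Z_{ij}|\le\varepsilon$, in the order of $(T_i,j)$.

**Lemma 2.** *Under* (PP), $L_n^{\delta,\varepsilon}\Rightarrow L^{\delta,\varepsilon}$.

*Proof.* We work in the subspace of point measures that have at most one point at each time. It contains $N_n$, and it contains $N$ almost surely. For such a measure $\gamma$, let $\Lambda(\gamma)$ list the pairs $(t,x_j)$, where $(t,x)$ is an atom and $\delta<|x_j|\le\varepsilon$, in the order of $(t,j)$. This list does not depend on the representatives $x$.

We claim that $\Lambda$ is continuous at $\gamma$ if no atom of $\gamma$ has a coordinate of modulus $\delta$ or $\varepsilon$. Let $\gamma_n\to\gamma$. The open set $A=\{\|x\|>\delta\}$ contains finitely many atoms $(t_i,x^i)$ of $\gamma$, and its boundary contains none. Take small disjoint closed balls in $A$ centred at these atoms. The masses of $A$ and of the balls are integers and converge. Hence, eventually, $\gamma_n$ has exactly one atom $(t_i^n,x^{n,i})$ in each ball and no other atom in $A$.

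The balls can be arbitrarily small, so $t_i^n\to t_i$ and, for suitable representatives, $\|x^{n,i}-x^i\|\to0$. Since $x^i_j\to0$ as $|j|\to\infty$, the numbers $|x^i_j|$ stay at a positive distance from $\delta$ and $\varepsilon$. So for large $n$, the lists $\Lambda(\gamma_n)$ and $\Lambda(\gamma)$ select the same indices $(i,j)$. They do so in the same order, because the $t_i$ are distinct. This proves the claim.

The intensity of the $P_i$ has no atoms, and the $Q_i$ are independent of them. So $N$ is almost surely a continuity point, and the continuous mapping theorem gives $\Lambda(N_n)\Rightarrow\Lambda(N)=L^{\delta,\varepsilon}$.

Outside an event of probability at most $r_nP(|\xi_1|>\delta)\to0$, no index $l\in(k_nr_n,n]$ has $|\xi_l|>\delta$. Then $L_n^{\delta,\varepsilon}$ and $\Lambda(N_n)$ contain the same steps in the same order. Their times differ by at most $2/k_n$, because $(i-1)/(k_n+1)<l/n\le i/k_n$ for $l$ in block $i$. Slutsky's lemma finishes the proof. ∎

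### 3.3. Proof of the theorem

**Step 1: truncation.** For $0<\varepsilon<1$ put $c_{n,\varepsilon}=\mathbf 1\{\alpha\ge1\}\,n\,\mathbb E[\xi_1\mathbf 1\{\varepsilon<|\xi_1|\le1\}]$. By regular variation, $c_{n,\varepsilon}\to c_\varepsilon$. Define
$$
V_n^\varepsilon(t)=\sum_{1\le l\le nt}\xi_l\mathbf 1\{|\xi_l|>\varepsilon\}-c_{n,\varepsilon}t,\qquad
F^\varepsilon(t,k)=\sum_{(T_i,j)\le(t,k)}Z_{ij}\mathbf 1\{|Z_{ij}|>\varepsilon\}-c_\varepsilon t.
$$
These are staircases with lists $L_n^{\varepsilon,\infty}$ and $L^{\varepsilon,\infty}$. For $\delta<\varepsilon$, the differences $V_n^\delta-V_n^\varepsilon$ and $F^\delta-F^\varepsilon$ are also staircases, with lists $L_n^{\delta,\varepsilon}$ and $L^{\delta,\varepsilon}$. Lemmas 1 and 2 therefore give
$$
\Gamma(V_n^\varepsilon)\Rightarrow\Gamma(F^\varepsilon),\qquad
\|V_n^\delta-V_n^\varepsilon\|\Rightarrow\|F^\delta-F^\varepsilon\|. \tag{2}
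$$
Moreover, for every $\eta>0$,
$$
\omega(\varepsilon,\eta):=\limsup_nP\big(\|V_n-V_n^\varepsilon\|>\eta\big)\to0\qquad\text{as }\varepsilon\downarrow0. \tag{3}
$$
For $\alpha<1$, this follows from (K) and Markov's inequality. For $\alpha\ge1$, it follows from (SJ), since $\|V_n-V_n^\varepsilon\|$ differs from the maximum in (SJ) by at most $|c_{n,\varepsilon}|/n$.

**Step 2: the limit exists.** The portmanteau theorem, (2) and the triangle inequality give
$$
P\big(\|F^\delta-F^\varepsilon\|>2\eta\big)\le\liminf_nP\big(\|V_n^\delta-V_n^\varepsilon\|>2\eta\big)\le\omega(\delta,\eta)+\omega(\varepsilon,\eta). \tag{4}
$$
By (3), choose $\varepsilon_m\downarrow0$ such that $\omega(\varepsilon,2^{-m})\le2^{-m}$ for all $\varepsilon\le\varepsilon_m$. Then (4) and the Borel–Cantelli lemma show that $\sum_m\|F^{\varepsilon_{m+1}}-F^{\varepsilon_m}\|<\infty$ almost surely. Hence $F^{\varepsilon_m}$ almost surely converges uniformly on $[0,1]\times\mathbb Z$ to some $F$. Taking $\delta=\varepsilon_m$ in (4) and letting $m\to\infty$ yields
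$$
P\big(\|F-F^\varepsilon\|>2\eta\big)\le\omega(\varepsilon,\eta). \tag{5}
$$

**Step 3: $\Gamma(F)$ is the graph of $V'$.** Writing $\pm\infty$ for limits in $k$, we have
$$
F^\varepsilon(t,+\infty)=V^\varepsilon(t),\qquad F^\varepsilon(t,-\infty)=V^\varepsilon(t-),\qquad F^\varepsilon(T_i,k)=V^\varepsilon(T_i-)+Y^\varepsilon_{ik}.
$$
Uniform limits commute with limits in $k$ and with one-sided limits in $t$. So the same identities hold for $F$, a càdlàg function $V$ and numbers $Y_{ik}$, and
$$
\|V-V^\varepsilon\|\le\|F-F^\varepsilon\|,\qquad\sup_{i,k}|Y_{ik}-Y^\varepsilon_{ik}|\le2\|F-F^\varepsilon\|.
$$
With Step 2, this proves the convergence asserted in (a).

Each $F^\varepsilon(t,\cdot)$ is constant, except when $t$ is one of finitely many $T_i$. Hence $F(t,\cdot)$ is constant for $t\notin\{T_i\}$. Also, its oscillation exceeds $2\|F-F^{\varepsilon_m}\|$ for only finitely many $t$. The identities above now show that $V'\in E$ and that its graph is $\Gamma(F)$. This graph is measurable, being by (1) the almost sure limit of $\Gamma(F^{\varepsilon_m})$.

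**Step 4: convergence.** Let $f$ be a $1$-Lipschitz function from the nonempty compact subsets of $\mathbb R^2$ to $[0,1]$. Compare $V_n$, $V_n^\varepsilon$, $F^\varepsilon$ and $F$ in turn. By (1), (2) and (5),
$$
\limsup_n\big|\mathbb Ef(\Gamma(V_n))-\mathbb Ef(\Gamma(F))\big|\le3\eta+2\omega(\varepsilon,\eta).
$$
Let $\varepsilon\downarrow0$ and then $\eta\downarrow0$. This gives $\Gamma(V_n)\Rightarrow\Gamma(F)$, which is (b), since $E$ carries the metric induced by $d_H$.

**Step 5: stability.** Each $V^\varepsilon$ is a compound Poisson process with drift. Its càdlàg limit $V$ therefore has stationary independent increments and is a Lévy process.

Fix an integer $q\ge2$ and put $b=q^{1/\alpha}$. The superposition of $q$ independent copies of $N$ has the same law as $N$ with every $P_i$ multiplied by $b$, because both are Poisson with the same intensity. So for $b\varepsilon<1$, the sum of $q$ independent copies of $V^{b\varepsilon}(1)$ has the law of $bV^\varepsilon(1)+d$, where
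$$
d=bc_\varepsilon-qc_{b\varepsilon}=\mathbf 1\{\alpha\ge1\}\,q\int_{1<|x|\le b}x\,\mu(dx).
$$
Here we used that $x\mapsto bx$ maps $\mu$ to $q\mu$. The constant $d$ does not depend on $\varepsilon$. Letting $\varepsilon\downarrow0$, we find that the sum of $q$ independent copies of $V(1)$ has the law of $q^{1/\alpha}V(1)+d$. This is the definition of $\alpha$-stability, and (a) is proved.

**Step 6: absolute convergence.** The expected number of pairs $(i,j)$ with $|Z_{ij}|>y$ is $\kappa y^{-\alpha}$, where $\kappa=\theta\,\mathbb E\sum_j|Q_{1j}|^\alpha$. For $y=1$ this is the expected length of $L^{1,\infty}$. As in [5, Theorem 2.6], Lemma 2 and Fatou's lemma give
$$
\kappa\le\lim_n nP(|\xi_1|>1)=1.
$$
If $\alpha\le1$, it follows that $W\le\sum_j|Q_{1j}|^\alpha<\infty$ almost surely. If $\alpha<1$, then also
$$
\mathbb E\sum_{i,j}\min(1,|Z_{ij}|)=\kappa\int_0^1y^{-\alpha}\,dy<\infty,
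$$
so $\sum_{i,j}|Z_{ij}|<\infty$ almost surely. The formulas in (c) follow from (a) by dominated convergence. ∎

## 4. The conditions (M) were a real restriction

This section is not needed for the proof. For each $\alpha\in[1,2)$, we give a sequence that satisfies (PP) and (SJ) but not (M).

Let $R$ be symmetric with $P(|R|>x)=x^{-\alpha}$ for $x\ge1$. Let $P(K=2k+1)$ be proportional to $(k\log k)^{-2}$ for $k\ge2$, so that $\mathbb EK<\infty$ and $\mathbb E[K\log K]=\infty$. Cut $\mathbb Z$ into intervals by a stationary renewal process whose gaps have the law of $K$. Fill each interval with a *word* $(R,-R,R,\dots,R)$, using independent copies of $R$.

The resulting sequence is stationary. It is regularly varying, because each finite-dimensional law is a finite mixture of linear images of independent copies of $R$. Take $a_n=n^{1/\alpha}$ and any $r_n$ as in Section 1.

**(SJ) holds.** The centring vanishes by symmetry. A truncated partial sum differs by at most $2\varepsilon$ from a partial sum of the independent variables $a_n^{-1}R_i\mathbf 1\{|R_i|\le\varepsilon a_n\}$, $i\le n$. Their total variance is at most $\alpha\varepsilon^{2-\alpha}/(2-\alpha)$. Kolmogorov's inequality gives (SJ).

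**(PP) holds.** Let $w_1,w_2,\dots$ be the successive words starting at positions $1\le\tau_1<\tau_2<\cdots$. They are i.i.d., and $\tau_i/i\to\mathbb EK$ almost surely. The Poisson limit theorem for independent rare events gives
$$
M_n:=\sum_{\tau_i\le n}\delta_{(\tau_i/n,\ w_i/a_n)}\Rightarrow N,
$$
with $\theta=1/\mathbb EK$ and $Q_1=\pm(1,-1,\dots,1)$ of length $K$.

Call a word *large* if its norm exceeds $\varepsilon a_n$. Consider the event that a large word meets $\{0,r_n,\dots,k_nr_n\}\cup(k_nr_n,n]$, or that two large words meet the same block. By a union bound conditional on the renewal process, its probability is
$$
O\big((k_n+r_n)/n+k_nr_n^2/n^2\big)\to0.
$$
Off this event, the atoms of $N_n$ and $M_n$ of norm greater than $\varepsilon$ are in bijection. Matched atoms have equal norms, clusters at distance at most $\varepsilon$, and times at distance at most $2/k_n$. So if $f$ is bounded, $1$-Lipschitz and zero on $\{\|x\|\le u\}$, with $u>\varepsilon$, then
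$$
|N_n(f)-M_n(f)|\le(\varepsilon+2/k_n)\,M_n\{\|x\|>u\}.
$$
The last factor is tight and $\varepsilon$ is arbitrary, so $N_n(f)-M_n(f)\to0$ in probability. Such functions determine convergence in distribution, and (PP) follows.

**(M) fails.** Here $W=K$, so the two expectations in (M) are $\mathbb EK^\alpha$ for $\alpha>1$ and $\mathbb E[K\log K]$ for $\alpha=1$. Both are infinite. Since $W<\infty$, our theorem still gives the conclusion of [1, Theorem 4.5] for this sequence.

## References

1. B. Basrak, H. Planinić and P. Soulier, An invariance principle for sums and record times of regularly varying stationary sequences, *Probab. Theory Related Fields* 172 (2018), 869–914. arXiv:1609.00687.
2. B. Basrak, D. Krizmanić and J. Segers, A functional limit theorem for dependent sequences with infinite variance stable limits, *Ann. Probab.* 40 (2012), 2008–2033.
3. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
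4. D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. I, 2nd ed., Springer, 2003.
5. R. A. Davis and T. Hsing, Point process and partial sum convergence for weakly dependent random variables with infinite variance, *Ann. Probab.* 23 (1995), 879–917.
6. H. Dehling, O. Durieu and D. Volný, New techniques for empirical processes of dependent data, *Stochastic Process. Appl.* 119 (2009), 3699–3718.
7. A. C. M. Freitas, J. M. Freitas and M. Todd, Enriched functional limit theorems for dynamical systems, arXiv:2011.10153.
8. A. C. M. Freitas, J. M. Freitas, I. Melbourne and M. Todd, Convergence to decorated Lévy processes in non-Skorohod topologies for dynamical systems, arXiv:2310.00978.
9. S. I. Resnick, *Heavy-Tail Phenomena*, Springer, 2007.
10. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
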